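\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Systems quasi-disjoint from all minimal systems]{A characterization of the systems quasi-disjoint from all minimal systems}
\author{Claude}
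\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Ye proved that minimal {\bf PI} systems are quasi-disjoint, and minimal {\bf AI} systems strongly quasi-disjoint, from all minimal systems. We show that the two notions coincide: each holds for $X$ and $Y$ exactly when the minimal points of $X\times Y$ form a non-meagre set. We then prove that a minimal system is quasi-disjoint from all minimal systems if and only if it is quasi-disjoint from itself. The resulting class lies strictly between the {\bf PI} systems and the minimal systems disjoint from all minimal weakly mixing systems, and its members satisfy an almost everywhere condition of Berg's type. Two questions of Xu and Ye are answered, and a third is answered in part.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it system} $(X,T)$ we mean a compact metric space together with a homeomorphism of it. A closed $T\times S$-invariant set $J\subset X\times Y$ that maps onto both coordinates is a {\it joining} of $(X,T)$ and $(Y,S)$. Following Furstenberg \cite{Fur67}, one calls the two systems {\it disjoint}, and writes $X\perp Y$, when they have no joining other than the product.

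\medskip

A common eigenvalue is the simplest obstruction to disjointness. Berg \cite{Berg71} introduced quasi-disjointness of ergodic systems to express that common eigenvalues account for all joinings, and Moreira, Richter and Robertson \cite{MRR} extended his theory to countable groups. The topological version is due to Xu and Ye \cite{XY}. Let $X$ and $Y$ be minimal, with maximal equicontinuous factors $\pi_X:X\to X_{eq}$ and $\pi_Y:Y\to Y_{eq}$. Let $\alpha$ and $\beta$ be the maps onto their maximal common equicontinuous factor $Eq(X,Y)$, which is a compact abelian group, and put
\[\gamma:X\times Y\to Eq(X,Y),\qquad \gamma(x,y)=\alpha(x)-\beta(y).\]
The systems are {\it quasi-disjoint}, $X\perp_Q Y$, if no proper joining projects onto $X_{eq}\times Y_{eq}$. They are {\it strongly quasi-disjoint}, $X\perp_{SQ}Y$, if the fibre $\gamma^{-1}(z)$ is minimal for a residual set of $z$.

Xu and Ye showed that $X\perp_QY$ holds exactly when some fibre of $\gamma$ contains a unique minimal subset \cite[Theorem 1.1]{XY}. They also showed that {\bf PI} systems are quasi-disjoint, and {\bf AI} systems strongly quasi-disjoint, from every minimal system \cite[Theorem 1.3]{XY}. They left open whether the two notions agree, and expected that they do not. Our first result is that they do.

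\begin{thm}\label{main1}
For minimal systems $(X,T)$ and $(Y,S)$, the following are equivalent:
\begin{enumerate}
\item $X\perp_QY$.
\item $X\perp_{SQ}Y$.
\item The minimal points of $X\times Y$ form a residual set.
\item The minimal points of $X\times Y$ form a non-meagre set.
\item Some fibre of $\gamma$ contains only finitely many minimal subsets.
\end{enumerate}
\end{thm}

In (5), ``finitely'' cannot be replaced by ``countably'' (Proposition \ref{susp}). Our main result replaces the sufficient conditions {\bf PI} and {\bf AI} by a condition that is necessary and sufficient and involves only $X$.

\begin{thm}\label{main2}
For a minimal system $(X,T)$, the following are equivalent:
\begin{enumerate}
\item $X\perp_QY$ for every minimal system $Y$.
\item $X\perp_{SQ}Y$ for every minimal system $Y$.
\item $X\perp_QX$.
\item The minimal points of $X\times X$ form a non-meagre set.
\item If $Y$ is any system with dense minimal points, then no proper joining of $X$ and $Y$ projects onto $X_{eq}\times Y$.
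\item If $A\subset X$ is closed, $\pi_X(A)=X_{eq}$ and $\epsilon>0$, then $T^nA$ is $\epsilon$-dense in $X$ for some $n\in\Z$.
\end{enumerate}
Every minimal {\bf PI} system satisfies these conditions.
\end{thm}

We write $\cQ$ for the class of minimal systems described by this theorem. Berg's original definition concerns almost every fibre, whereas a residual set may be null. For systems in $\cQ$ one also has an almost everywhere statement.

\begin{thm}\label{main3}
Let $X\in\cQ$ and let $Y$ be minimal. Then $\gamma^{-1}(z)$ contains a unique minimal subset for Haar almost every $z\in Eq(X,Y)$.
\end{thm}

Let $\mathcal W^\perp$ be the class of minimal systems disjoint from all minimal weakly mixing systems. It contains $\cQ$. The next result shows that
\[\mathbf{PI}\subsetneq\cQ\subsetneq\mathcal W^\perp.\]

\begin{thm}\label{main4}
\begin{enumerate}
\item There is a real-analytic minimal diffeomorphism of a closed $4$-manifold that belongs to $\cQ$ and is not {\bf PI}. It is a non-trivial weakly mixing RIC extension of its maximal equicontinuous factor.
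\item There is a minimal system $X\notin\cQ$ that is disjoint from every minimal system $Y$ for which $Eq(X,Y)$ is trivial.
\end{enumerate}
\end{thm}

These results give negative answers to Questions 7.1 and 7.2 of \cite{XY}. They also give a positive answer to Question 7.3 there when one of the three systems involved is in $\cQ$; see Section \ref{sec-ques}.

\medskip

Several earlier ideas lie behind the proofs. That disjointness from a whole class can be tested inside the system itself was shown by G\'orska, Lema\'nczyk and de la Rue \cite{GLR} for the class of ergodic systems, and by Huang, Shao, Xu and Ye \cite{HSXY} for the class of minimal systems. The closest measure-theoretic counterpart of the equivalence of (3) and (5) in Theorem \ref{main2} is Benzoni's characterization of confined extensions \cite{Ben}. In that setting one can compose a joining with its own adjoint. Here we compose it with an arbitrary minimal subset of the product.

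The systems in Theorem \ref{main4}(1) are skew products of the kind that Glasner \cite{Gla80} and Glasner and Weiss \cite{GW89} used to find non-{\bf PI} members of $\mathcal W^\perp$. A non-distal ergodic system quasi-disjoint from all ergodic systems appears in \cite{MRR}. Our proofs of the four theorems do not rely on the theorems of \cite{XY}. In particular, they give a new proof of \cite[Theorem 1.3]{XY}.

\subsection*{Organization of the paper}
Section \ref{sec-pre} fixes notation and collects standard facts. Section \ref{sec-one} describes the generic fibre of $\gamma$ and proves Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{sec-all}, and Theorem \ref{main4} in Section \ref{sec-ex}. Section \ref{sec-ques} discusses the questions of \cite{XY} and what remains open.

\section{Preliminaries}\label{sec-pre}

\subsection{Minimal points and PI systems}
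A {\it subsystem} is a nonempty closed invariant set. A system is {\it transitive} if it has a dense orbit. A point is {\it minimal} if it belongs to a minimal subsystem, and $\Min(X)$ denotes the set of such points. With $\rho$ the metric of $X$, the characterization of minimal points by syndetic returns gives
\[\Min(X)=\bigcap_{j\in\N}\bigcup_{r\in\N}\bigcap_{n\in\Z}\bigcup_{|i|\le r}\{x:\rho(T^{n+i}x,x)\le 1/j\},\]
so $\Min(X)$ is a Borel set.

\begin{lem}\label{dense}
If $(X,T)$ is minimal and $(Y,S)$ has dense minimal points, then $X\times Y$ has dense minimal points.
\end{lem}
\begin{proof}
Let $Y'\subset Y$ be minimal and choose a minimal point $(x,y)$ of $X\times Y'$. Each map $T^m\times S^n$ commutes with $T\times S$, so all the points $(T^mx,S^ny)$ are minimal. They are dense in $X\times Y'$.
\end{proof}

A minimal system is {\it strictly} {\bf PI} if it can be built from the one-point system by a transfinite sequence of equicontinuous extensions, proximal extensions and inverse limits. It is {\bf PI} if it has a strictly {\bf PI} proximal extension. Using almost one-to-one extensions in place of proximal ones gives the subclass of {\bf AI} systems. All we need about {\bf PI} systems is the following criterion of Bronstein \cite{Bro77}; see also van der Woude \cite{vdW85}.

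\begin{thm}\label{Bronstein}
A minimal system $X$ is {\bf PI} if and only if every transitive subsystem of $X\times X$ with dense minimal points is minimal.
\end{thm}

For a factor map $\pi$ between minimal systems, let $R_\pi^n$ be the set of $n$-tuples with a common image. The extension is {\it weakly mixing} if $R^2_\pi$ is transitive. It is {\it RIC} if $\pi$ is open and every $R^n_\pi$ has dense minimal points (for this form of the definition see \cite[Section 7]{DSY12}).

\subsection{Semiopen maps}
A continuous map is {\it semiopen} if the image of every nonempty open set has nonempty interior. Under such a map, preimages of dense sets are dense, and hence preimages of residual sets are residual. Factor maps between minimal systems are semiopen \cite[Chapter 1, Theorem 15]{Aus88}. We often use that the boundary of an open or closed set is nowhere dense.

\subsection{The fibres of $\gamma$}
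In this subsection $(X,T)$ and $(Y,S)$ are minimal and $\tau=T\times S$. We regard $X_{eq}$ as a compact abelian group on which $T$ acts by adding an element $\theta_X$, and likewise for $Y$. Every factor map from $X$ to an equicontinuous system factors through $\pi_X$. Two points have the same image under $\pi_X$ exactly when all continuous eigenfunctions agree on them.

Let $H$ be the closed subgroup of $X_{eq}\times Y_{eq}$ generated by $(\theta_X,\theta_Y)$. As in \cite[Section 3.1]{XY}, we take
\[E=Eq(X,Y)=(X_{eq}\times Y_{eq})/H,\qquad \gamma(x,y)=(\pi_Xx,\pi_Yy)+H,\]
and we write $F_z=\gamma^{-1}(z)$. Since $H$ projects onto $Y_{eq}$, the homomorphism
\[\kappa:X_{eq}\to E,\qquad \kappa(k)=(k,0)+H,\]
is onto, and therefore open. It follows that $x\mapsto\gamma(x,y)$ is onto and semiopen for each $y$, and so $\gamma$ is onto and semiopen. The element $\theta=\kappa(\theta_X)$ generates a dense subgroup of $E$, and
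\begin{equation}\label{shift}
\gamma(T^mx,S^ny)=\gamma(x,y)+(m-n)\theta.
\end{equation}
Thus each $F_z$ is a subsystem, and $T^n\times\id$ is an isomorphism of $F_z$ onto $F_{z+n\theta}$. When $Y=X$, the group $H$ is the diagonal, and we identify $\gamma$ with
\[\gamma_0:X\times X\to X_{eq},\qquad\gamma_0(x,x')=\pi_Xx-\pi_Xx'.\]

Call a subsystem $J\subset X\times Y$ {\it full} if $\gamma(J)=E$. Every subsystem is a joining, and its image in $X_{eq}\times Y_{eq}$ is a union of cosets of $H$. Hence
\[X\perp_QY\quad\Longleftrightarrow\quad X\times Y\text{ is the only full subsystem of }X\times Y.\]

The next two lemmas are known; compare \cite[Lemmas 2.12 and 2.10]{XY} and \cite[Chapter 11]{Aus88}. We include the short proofs.

\begin{lem}\label{lift}
For every $z\in E$ the set $(\pi_X\times\id)F_z$ is minimal. Consequently, if a subsystem $J$ meets $F_z$ and $(x,y)\in F_z$, then $(x',y)\in J$ for some $x'$ with $\pi_Xx'=\pi_Xx$.
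\end{lem}
\begin{proof}
Let $N$ be a minimal subset of $(\pi_X\times\id)F_z$, and let $G$ be the closed subgroup of those $g\in X_{eq}$ with $N+(g,0)=N$. If $(k,y),(k',y)\in N$, then the minimal sets $N$ and $N+(k'-k,0)$ meet, so $k'-k\in G$. Thus each section $\{k:(k,y)\in N\}$ is a coset of $G$.

This defines an equivariant map $Y\to X_{eq}/G$ with closed graph. It is a factor map onto a rotation, so it factors through $\pi_Y$. Therefore $N$ is the whole preimage of its image in $X_{eq}\times Y_{eq}$. That image is the coset $z$, and so $N=(\pi_X\times\id)F_z$. For the last assertion, note that $J\cap F_z$ must project onto this minimal set.
\end{proof}

\begin{lem}\label{sat}
Let $N\subset X\times Y$ be a subsystem and $V\subset Y$ an open set. If $\{x\}\times V\subset N$ and $\pi_Xx'=\pi_Xx$, then $\{x'\}\times V\subset N$.
\end{lem}
\begin{proof}
Let $\lambda$ be an invariant probability measure on $Y$; it has full support. Write $N_u=\{y:(u,y)\in N\}$ for $u\in X$. As $N$ is closed, $\lambda(N_{u_j}\setminus N_u)\to0$ whenever $u_j\to u$. So the invariant function $u\mapsto\lambda(N_u)$ is upper semicontinuous, and it is constant by minimality. It follows that $u\mapsto 1_{N_u}\in L^1(\lambda)$ is continuous. This map intertwines $T$ with an isometry, so it factors through $\pi_X$. Hence the open set $V\setminus N_{x'}$ is null, and thus empty.
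\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec-one}

In this section $X$ and $Y$ are minimal. We fix a countable base $\cB$ of nonempty open subsets of $X\times Y$, and for $B\in\cB$ we put $O_B=\bigcup_{n\in\Z}\tau^nB$.

\subsection{The generic fibre}
The first assertion of the next proposition is \cite[Corollary 2.14]{XY} when $\pi_X$ is open. We need it without this hypothesis.

\begin{prop}\label{generic}
There is a residual set $\Sigma\subset X\times Y$ such that, for every $p\in\Sigma$, the orbit closure of $p$ is $F_{\gamma(p)}$ and the minimal points are dense in $F_{\gamma(p)}$.
\end{prop}
\begin{proof}
For $B\in\cB$ let $N_B=\overline{O_B}$ and
\[G_B=\{z\in E:F_z\subset\Int N_B\}.\]
This set is open, since its complement is the image of a compact set.

\medskip
\noindent{\bf Claim 1.} $\gamma(B)\subset\overline{G_B}$.

It is enough to show that every nonempty open box $U\times V\subset B$ meets $\gamma^{-1}(G_B)$. Let $U'=\Int\pi_X(U)$, which is nonempty. By Lemma \ref{sat}, the open set $\pi_X^{-1}(U')\times V$ lies in $N_B$, and hence in $\Int N_B$. Choose $(x,y)\in U\times V$ with $\pi_Xx\in U'$, and let $z=\gamma(x,y)$. The set $(\pi_X\times\id)F_z$ is minimal by Lemma \ref{lift}, and it meets $U'\times V$. So every orbit in $F_z$ enters $\pi_X^{-1}(U')\times V$. Since $\Int N_B$ is invariant, $z\in G_B$. This proves Claim 1.

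\medskip
For $r\in\N$ consider the closed invariant set
\[P_{B,r}=\bigcap_{n\in\Z}\bigcup_{|i|\le r}\tau^{n+i}\overline B.\]
Every minimal point of $B$ lies in some $P_{B,r}$, and every minimal subset of $P_{B,r}$ meets $\overline B$. Put $D_B=\bigcup_r\Int\gamma(P_{B,r})$.

\medskip
\noindent{\bf Claim 2.} $\gamma(B)\subset\overline{D_B}$.

Let $G\subset E$ be an open set meeting $\gamma(B)$. Put $B'=B\cap\gamma^{-1}(G)$ and $A=\gamma(B'\cap\Min(X\times Y))$. The $\Z^2$-action by the maps $T^m\times S^n$ is minimal, so the translates of $B'$ cover $X\times Y$. This action preserves $\Min(X\times Y)$, and every fibre contains a minimal point. By \eqref{shift} we get $E=\bigcup_{j\in\Z}(A+j\theta)$, so $A$ is not meagre. Now $A\subset\bigcup_r\big(G\cap\gamma(P_{B,r})\big)$ and each $\gamma(P_{B,r})$ is closed. Hence some $\gamma(P_{B,r})$ has an interior point in $G$. This proves Claim 2.

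\medskip
Let $\Sigma$ be the complement of the meagre set
\[\bigcup_{B\in\cB}\Big((N_B\setminus O_B)\cup\gamma^{-1}(\partial G_B\cup\partial D_B)\Big).\]
Let $p\in\Sigma$ and $z=\gamma(p)$, and suppose that $B\in\cB$ meets $F_z$. By the two claims, $z\in G_B\cap D_B$. From $z\in G_B$ we get $p\in N_B$, so $p\in O_B$ and the orbit of $p$ enters $B$. From $z\in D_B$ we see that $F_z$ meets some $P_{B,r}$, so $F_z\cap\overline B$ contains a minimal point. As $\cB$ is a base, both assertions follow.
\end{proof}

\subsection{Localization}
The following observation turns quasi-disjointness into a local property over $E$.

\begin{lem}\label{local}
If $X\perp_QY$ and $L\subset X\times Y$ is closed and invariant, then $F_z\subset L$ for every $z\in\Int\gamma(L)$.
\end{lem}
\begin{proof}
The set $L\cup\gamma^{-1}(E\setminus\Int\gamma(L))$ is a full subsystem, so it equals $X\times Y$.
\end{proof}

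\subsection{Proof of Theorem \ref{main1}}
\begin{proof}
(1) $\Rightarrow$ (2). For $B\in\cB$ let $L_B=(X\times Y)\setminus O_B$. The set
\[\Omega=E\setminus\bigcup_{B\in\cB}\partial\gamma(L_B)\]
is residual. Let $z\in\Omega$ and suppose that $B$ meets $F_z$. Then $F_z\not\subset L_B$, so $z\notin\Int\gamma(L_B)$ by Lemma \ref{local}. As $z\in\Omega$, it follows that $z\notin\gamma(L_B)$, that is, $F_z\subset O_B$. Thus every orbit in $F_z$ enters every $B\in\cB$ that meets $F_z$, and $F_z$ is minimal.

\medskip
(2) $\Rightarrow$ (3) holds because $\gamma$ is semiopen, and (3) $\Rightarrow$ (4) is Baire's theorem.

\medskip
(4) $\Rightarrow$ (5). The set $\Sigma$ of Proposition \ref{generic} contains a minimal point $p$. Then $F_{\gamma(p)}$ is minimal.

\medskip
(5) $\Rightarrow$ (1). Suppose that $F_{z_0}$ has fewer than $k$ minimal subsets. For $j\in\N$, let $A_j$ be the set of $z$ such that $F_z$ contains $k$ subsystems $M_1,\dots,M_k$ with $\rho(p,p')\ge1/j$ whenever $p\in M_a$, $p'\in M_b$ and $a\ne b$. Taking Hausdorff limits shows that $A_j$ is closed. Each $F_{z_0+n\theta}$ is isomorphic to $F_{z_0}$, so $A_j$ misses the dense set $z_0+\Z\theta$. Hence $A_j$ is nowhere dense.

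We can therefore choose $p\in\Sigma$ with $z=\gamma(p)\notin\bigcup_jA_j$. The fibre $F_z$ has fewer than $k$ minimal subsets. Their union is closed and dense in $F_z$, so it contains $p$. Thus $F_z$, the orbit closure of $p$, is minimal, and so is every $F_{z+n\theta}$. A full subsystem meets each of these fibres, so it contains the dense set $\gamma^{-1}(z+\Z\theta)$. It is therefore equal to $X\times Y$.
\end{proof}

\section{Systems quasi-disjoint from all minimal systems}\label{sec-all}

\subsection{Proof of Theorem \ref{main2}}
For closed invariant sets $J_1,J_2\subset X\times Y$ define
\[J_1*J_2=\{(x,x')\in X\times X:\ (x,y)\in J_1\text{ and }(x',y)\in J_2\text{ for some }y\in Y\}.\]
This set is closed and $T\times T$-invariant. It meets the diagonal if and only if $J_1\cap J_2\ne\emptyset$.

\begin{prop}\label{key}
Let $X$ be minimal with $X\perp_QX$, and let $Y$ be any system. If a subsystem $J\subset X\times Y$ projects onto $X_{eq}\times Y$, then $J$ contains every minimal subset of $X\times Y$.
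\end{prop}
\begin{proof}
Let $M\subset X\times Y$ be minimal and fix $(x,y)\in M$. For each $t\in X_{eq}$ there is $x'$ with $\pi_Xx'=\pi_Xx-t$ and $(x',y)\in J$. Then $(x,x')\in M*J$ and $\gamma_0(x,x')=t$. So $M*J$ is full, and hence equal to $X\times X$. In particular it meets the diagonal. Thus $M\cap J\ne\emptyset$, and $M\subset J$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Theorem \ref{main1} gives (1) $\Leftrightarrow$ (2) and (3) $\Leftrightarrow$ (4), and (1) $\Rightarrow$ (3) is trivial. The implication (3) $\Rightarrow$ (5) follows from Proposition \ref{key} and Lemma \ref{dense}.

\medskip
(5) $\Rightarrow$ (6). Let $T$ act on the space $2^X$ of nonempty closed subsets of $X$, with the Hausdorff metric. Let $\mathcal A$ be a minimal subset of the orbit closure of $A$. Every $A'\in\mathcal A$ satisfies $\pi_X(A')=X_{eq}$, since this condition is closed and invariant. Hence
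\[\{(x,A')\in X\times\mathcal A:x\in A'\}\]
is a joining that projects onto $X_{eq}\times\mathcal A$. By (5), $\mathcal A=\{X\}$. So $X$ lies in the orbit closure of $A$, which is (6).

\medskip
(6) $\Rightarrow$ (1). Let $Y$ be minimal and let $J\subset X\times Y$ be full. Fix $y\in Y$. By Lemma \ref{lift}, the set $A=\{x:(x,y)\in J\}$ projects onto $X_{eq}$. Choose $n_i$ such that $T^{n_i}A\to X$ in $2^X$ and $S^{n_i}y$ converges, say to $y'$. Then $X\times\{y'\}\subset J$. As $J$ is invariant and $Y$ is minimal, $J=X\times Y$.

\medskip
Finally, let $X$ be {\bf PI}, and let $\Sigma\subset X\times X$ be given by Proposition \ref{generic}. By Theorem \ref{Bronstein}, every point of $\Sigma$ is minimal. So (4) holds.
\end{proof}

Dong, Shao and Ye \cite{DSY12} proved that weakly mixing systems with dense minimal points are disjoint from minimal {\bf PI} systems, by lifting disjointness from the equicontinuous case. Such a lifting is valid throughout $\cQ$.

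\begin{cor}
Let $X\in\cQ$ and let $Y$ have dense minimal points. Then $X\perp Y$ if and only if $X_{eq}\perp Y$. If $Y$ is minimal, this holds if and only if $Eq(X,Y)$ is trivial. In particular $\cQ\subset\mathcal W^\perp$.
\end{cor}
\begin{proof}
Disjointness passes to factors. Conversely, if $X_{eq}\perp Y$, then every joining of $X$ and $Y$ projects onto $X_{eq}\times Y$, and Theorem \ref{main2}(5) applies. For minimal $Y$, Lemma \ref{lift} shows that $X_{eq}\times Y$ is minimal exactly when $E$ is trivial. This is the case when $Y$ is weakly mixing, since then $Y_{eq}$ is trivial.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
\begin{proof}
Let $\cB$ be a countable base of $X\times Y$. Consider the countably many pairs $(Q_1,Q_2)$ of disjoint sets, each a finite union of closures of members of $\cB$. For such a pair put
\[J_i=\bigcap_{n\in\Z}\tau^nQ_i\quad(i=1,2),\qquad C=\gamma(J_1)\cap\gamma(J_2).\]
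If $F_z$ contains two different minimal sets, then one of these pairs separates them, and $z$ lies in the corresponding compact set $C$. So it is enough to prove that each $C$ is null.

Suppose that some $C$ has positive Haar measure. By the Steinhaus--Weil theorem, $C-C$ is a neighbourhood of $0$ in $E$. Put $L=J_1*J_2$. We claim that
\begin{equation}\label{diff}
\gamma_0(L)\supset\kappa^{-1}(C-C).
\end{equation}
Let $t\in X_{eq}$ satisfy $\kappa(t)=z_1-z_2$ with $z_1,z_2\in C$. Choose $(x,y)\in J_1\cap F_{z_1}$, and choose $x''$ with $\pi_Xx''=\pi_Xx-t$. Then $(x'',y)\in F_{z_2}$, and $J_2$ meets $F_{z_2}$. Lemma \ref{lift} gives $x'$ with $\pi_Xx'=\pi_Xx''$ and $(x',y)\in J_2$. Thus $(x,x')\in L$ and $\gamma_0(x,x')=t$, which proves \eqref{diff}.

By \eqref{diff}, $0\in\Int\gamma_0(L)$. Since $X\perp_QX$, Lemma \ref{local} shows that $L$ contains $\gamma_0^{-1}(0)$, and hence the diagonal. This contradicts $J_1\cap J_2=\emptyset$.
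\end{proof}

\subsection{Products}

\begin{thm}\label{product}
Let $X\in\cQ$.
\begin{enumerate}
\item If $Y$ is a system in which $\Min(Y)$ is residual, then $\Min(X\times Y)$ is residual. In particular, $\Min(X^n)$ is residual in $X^n$ for every $n$.
\item If $X'$, $Y$ and $X\times X'$ are minimal and $X'\perp_QY$, then $X\times X'\perp_QY$. In particular, a minimal product of two members of $\cQ$ is in $\cQ$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $y\in\Min(Y)$ have orbit closure $Y'$. We have $X\perp_{SQ}Y'$, and the map $x\mapsto\gamma(x,y)\in Eq(X,Y')$ is semiopen. Hence $(x,y)$ is minimal for a residual set of $x\in X$. Since $\Min(X\times Y)$ is Borel, it is residual by the Kuratowski--Ulam theorem. The statement on $X^n$ follows by induction.

(2) By Theorem \ref{main1}, $\Min(X'\times Y)$ is residual. By (1), so is $\Min(X\times X'\times Y)$. Now apply Theorem \ref{main1} to $X\times X'$ and $Y$.
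\end{proof}

\section{Proof of Theorem \ref{main4}}\label{sec-ex}

\subsection{Systems in $\cQ$ that are not PI}
Let $K=\T^d$, and let $\omega\in K$ generate a dense subgroup. Let $f:K\to\R$ be continuous with $\int_Kf=0$. Assume that $f$ is not a {\it coboundary}, that is, not of the form $u(\cdot+\omega)-u$ with $u$ continuous. Define $f_n$ for $n\in\Z$ by $f_1=f$ and
\[f_{n+m}(k)=f_n(k)+f_m(k+n\omega).\]
Computing $f_{n+j}$ in two ways gives
\begin{equation}\label{swap}
f_n(k+j\omega)-f_n(k)=f_j(k+n\omega)-f_j(k).
\end{equation}
By the Gottschalk--Hedlund theorem \cite[Chapter 14]{GH55}, $\sup_n\|f_n\|=\infty$, where $\|\cdot\|$ is the supremum norm. The next lemma is a two-point version of the classical transitivity theorem for cylinder maps, from the same chapter.

\begin{lem}\label{cocycle}
The set $\Lambda$ of pairs $(k,k')\in K\times K$ for which
\[\{(n\omega,f_n(k),f_n(k')):n\in\Z\}\]
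is dense in $K\times\R^2$ is residual.
\end{lem}
\begin{proof}
Put $a_n=\max f_n$ and $b_n=-\min f_n$. Both are nonnegative, because $f_n$ has mean zero. Also $a_{-n}=b_n$, so both sequences are unbounded on $\Z$. Each changes by at most $\|f\|$ when $n$ changes by one.

For nonempty open $V\subset K$, the set $\{n:n\omega\in V\}$ has bounded gaps. So an unbounded sequence with bounded increments is unbounded on this set.

\medskip
\noindent{\bf Claim.} The sequence $\min(a_n,b_n)$ is unbounded.

Fix $M>0$. Choose $m$ such that the open set $O=\{k:f_m(k)<-M-1\}$ is nonempty. Choose $r$ such that every $k\in K$ has $k+j\omega\in O$ for some $|j|\le r$. Let $V_0$ be a neighbourhood of $0$ such that
\[|f_j(k+v)-f_j(k)|\le1\qquad(k\in K,\ v\in V_0,\ |j|\le r).\]
Choose $n$ with $n\omega\in V_0$ and $a_n>M+|m|\,\|f\|$. Then $a_{n+m}>M$.

Next take $k$ with $f_n(k)\le0$, and take $|j|\le r$ with $k+(n+j)\omega\in O$. By \eqref{swap}, $f_n(k+j\omega)\le1$. Hence
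\[f_{n+m}(k+j\omega)=f_n(k+j\omega)+f_m(k+(n+j)\omega)<-M,\]
so $b_{n+m}>M$. This proves the claim.

\medskip
Fix a nonempty open set $V\subset K$ and nonempty open intervals $I,I'\subset[-M,M]$. Consider the set of $(k,k')$ such that $(n\omega,f_n(k),f_n(k'))\in V\times I\times I'$ for some $n$. This set is open, and by Baire's theorem it suffices to show that it is dense.

Let $U,U'\subset K$ be nonempty, open and connected. Choose $r$ such that every orbit segment $\{k+j\omega:|j|\le r\}$ meets both $U$ and $U'$. By \eqref{swap},
\[\sup_Uf_n\ge a_n-2r\|f\|,\qquad\inf_Uf_n\le-b_n+2r\|f\|,\]
and the same holds for $U'$. By the claim, there is $n$ with $n\omega\in V$ and $\min(a_n,b_n)>M+2r\|f\|$. By connectedness, both $f_n(U)$ and $f_n(U')$ contain $[-M,M]$. So the set under consideration meets $U\times U'$.
\end{proof}

Let $(h_s)_{s\in\R}$ be a minimal continuous flow on a compact metric space $W$, and define
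\[X=K\times W,\qquad T(k,w)=(k+\omega,h_{f(k)}w).\]
This is a Rokhlin extension in the terminology of \cite{Gre}. The passage from a transitive cocycle to minimality used below is the standard one; see the introduction of that paper.

\begin{prop}\label{skew}
The system $X$ is minimal and belongs to $\cQ$. Suppose moreover that $W$ is not a point and that the flow $(h_s\times h_s)$ has a dense orbit. Then $X$ is not {\bf PI}, $X_{eq}=K$, and the projection $\pi:X\to K$ is a weakly mixing RIC extension.
\end{prop}
\begin{proof}
Let $(k,k')\in\Lambda$ and consider the subsystem
\[F=\{((k+v,w),(k'+v,w')):v\in K,\ w,w'\in W\}\]
of $X\times X$. Any subsystem of $F$ contains a point $((k,w),(k',w'))$, since the rotation is minimal. We have $T^n(k,w)=(k+n\omega,h_{f_n(k)}w)$. So the orbit closure of this point contains
\[((k+v,h_sw),(k'+v,h_{s'}w'))\qquad\text{for all }v\in K\text{ and }s,s'\in\R,\]
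and it therefore equals $F$. Thus $F$ is minimal, and so is its factor $X$. Moreover $\Min(X\times X)$ contains the residual set $(\pi\times\pi)^{-1}\Lambda$. By Theorem \ref{main2}, $X\in\cQ$.

Now assume the additional hypotheses. The maps $\hat h_s=\id\times h_s$ commute with $T$. Hence the points $(x,\hat h_{s_2}x,\dots,\hat h_{s_n}x)$ are minimal, and they are dense in $R_\pi^n$. As $\pi$ is open, it is RIC.

If $(k,k')\in\Lambda$ and $(w,w')$ has a dense orbit under $(h_s\times h_s)$, then $((k,w),(k,w'))$ has a dense orbit in $R_\pi^2$. So $\pi$ is weakly mixing. The system $R^2_\pi$ is not minimal, since it properly contains the diagonal. By Theorem \ref{Bronstein}, $X$ is not {\bf PI}.

Finally, the image of $R_\pi^2$ in $X_{eq}\times X_{eq}$ is transitive and equicontinuous, hence minimal. It contains the diagonal, so it is the diagonal. Thus $\pi_X$ factors through $\pi$, and $X_{eq}=K$.
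\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}(1)]
Let $W=\Gamma\backslash SL_2(\R)$, where $\Gamma$ is a cocompact lattice, and let $(h_s)$ be the horocycle flow. This flow is real-analytic and minimal, and it is mixing for the Haar measure \cite{BM}. In particular $(h_s\times h_s)$ has a dense orbit.

Take $d=1$. Choose an irrational $\omega$ and positive integers $q_1<q_2<\cdots$ such that $q_j\omega$ is within $e^{-2q_j}$ of an integer. Put
\[f(k)=\sum_{j\ge1}e^{-q_j}\cos(2\pi q_jk).\]
Then $f$ is real-analytic with mean zero. A solution of $f=u(\cdot+\omega)-u$ would have Fourier coefficients $|\hat u(q_j)|\ge e^{q_j}/(4\pi)$, so $f$ is not a coboundary. Proposition \ref{skew} now applies to the real-analytic diffeomorphism $T$ of $\T\times W$.
\end{proof}

\subsection{A system in $\mathcal W^\perp$ outside $\cQ$}
An infinite minimal system $(W,\sigma)$ is {\it doubly minimal} if $(w,w')$ has a dense orbit in $W\times W$ whenever $w$ and $w'$ lie on different orbits. Doubly minimal subshifts exist by King \cite{King90} and Weiss \cite{Weiss98}. They are weakly mixing, so their continuous eigenfunctions are constant. By a theorem of Furstenberg, Keynes and Shapiro \cite{FKS73} (see also \cite{GW15}), every minimal system is either disjoint from a given doubly minimal system or an extension of it. Consequently, a doubly minimal subshift is disjoint from every connected minimal system.

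Fix such a subshift $(W,\sigma)$ and an irrational $\omega>0$. Let $X$ be the quotient of $W\times\R$ by the map $(w,s)\mapsto(\sigma w,s-1)$. It carries the suspension flow $g_u[w,s]=[w,s+u]$, and we put $T=g_\omega$. The rotation by $\omega$ on $\T$ is a factor of $(X,T)$, via $[w,s]\mapsto s$.

\begin{prop}\label{susp}
The system $(X,T)$ is minimal, and it is disjoint from every minimal $Y$ for which $Eq(X,Y)$ is trivial. Each fibre of $\gamma_0$ in $X\times X$ contains a countably infinite number of minimal subsets.
\end{prop}
\begin{proof}
{\bf Claim 1.} If $(Y,S)$ and $\T\times Y$ are minimal, then $X\times Y$ is minimal.

Consider the commuting homeomorphisms
\[\Phi(w,s,y)=(\sigma w,s-1,y),\qquad\Psi(w,s,y)=(w,s+\omega,Sy)\]
of $W\times\R\times Y$. The quotient by $\Phi$ is $X\times Y$, on which $\Psi$ induces $T\times S$. The quotient by $\Psi$ is $W\times Z$, where $Z$ is the quotient of $\R\times Y$ by $(s,y)\mapsto(s+\omega,Sy)$. On it $\Phi$ induces $\sigma\times\Phi_0$, where $\Phi_0[s,y]=[s-1,y]$.

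In each quotient, the closed invariant sets correspond to the closed sets upstairs that are invariant under both $\Phi$ and $\Psi$. So $X\times Y$ is minimal if and only if $W\times Z$ is. The same argument without the coordinate $w$ shows that $(Z,\Phi_0)$ is minimal, because $\T\times Y$ is. The compact metrizable space $Z$ is connected, since the image of $\R\times\{y\}$ is dense in it. Hence $W\perp Z$, which proves Claim 1. Taking $Y$ to be a point shows that $X$ is minimal.

\medskip
\noindent{\bf Claim 2.} $X_{eq}=\T$.

Let $\chi$ be a continuous eigenfunction of $T$ with $|\chi|=1$. For each $u$, the function $(\chi\circ g_u)/\chi$ is $T$-invariant, so it is a constant $c(u)$. Taking $u=1$ shows that $w\mapsto\chi[w,0]$ is an eigenfunction of $\sigma$, and hence constant. Therefore $\chi[w,s]=c(s)\chi[w,0]$ depends only on $s$. This proves Claim 2.

\medskip
If $Eq(X,Y)$ is trivial, then $\T\times Y$ is minimal by Claim 2 and Lemma \ref{lift}. So $X\perp Y$ by Claim 1.

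It remains to describe $F=\gamma_0^{-1}(u+\Z)$ for $u\in\R$. This fibre contains the graphs
\[\Gamma_n=\{(g_{u+n}x,x):x\in X\},\qquad n\in\Z.\]
They are minimal, and they are distinct because $\sigma$ has no periodic points. The points of $F$ are those of the form
\[p=(g_{u+s}[w',0],\,g_s[w,0]).\]
If $w'=\sigma^nw$, then $p\in\Gamma_n$. Suppose instead that $w$ and $w'$ lie on different orbits. Then the orbit of $p$ under the flow $(g_t\times g_t)$ is dense in $F$.

If such a point $p$ belonged to a minimal set $M$, then the compact flow-invariant set $\bigcup_{0\le t\le\omega}(g_t\times g_t)M$ would equal $F$, and would therefore meet $\Gamma_0$. As $\Gamma_0$ is flow-invariant, $M$ would meet $\Gamma_0$. So $M=\Gamma_0$ and $w'=w$, a contradiction. Hence the $\Gamma_n$ are the only minimal subsets of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}(2)]
Take the system of Proposition \ref{susp}. No fibre of $\gamma_0$ has finitely many minimal subsets, so $X\not\perp_QX$ by Theorem \ref{main1}.
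\end{proof}

\section{Questions}\label{sec-ques}

Question 7.1 of \cite{XY} asks for a minimal proximal extension $X$ of $X_{eq}$ such that $\Min(X\times X)$ is not residual. There is none: such an $X$ is {\bf PI}, so Theorems \ref{main1} and \ref{main2} apply. More generally, by Theorem \ref{main1} and \cite[Lemma 4.2 and Theorem 5.6]{XY}, strong quasi-disjointness lifts through proximal and equicontinuous extensions.

Question 7.2 of \cite{XY} asks whether the generic fibre in $X\times X$ must be non-minimal when $X\to X_{eq}$ is a non-trivial proximal or weakly mixing RIC extension. In the proximal case the generic fibre is always minimal, by Theorem \ref{main2}. In the weakly mixing RIC case, Theorem \ref{main4}(1) gives a counterexample.

Question 7.3 of \cite{XY} asks whether $X_1\perp_QY$ and $X_2\perp_QY$ imply $X_1\times X_2\perp_QY$ when $X_1\times X_2$ is minimal. The answer is yes if $X_1$ or $X_2$ is in $\cQ$, by Theorem \ref{product}, and also if $Y\in\cQ$, by definition. We have not settled the general case.

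\medskip

Theorem \ref{product} covers products, but not other joinings.

\begin{ques}
If $X_1,X_2\in\cQ$, does every minimal subset of $X_1\times X_2$ belong to $\cQ$?
\end{ques}

The proof of Theorem \ref{main3} uses $X\perp_QX$, and not merely $X\perp_QY$.

\begin{ques}
If $X\perp_QY$, does almost every fibre of $\gamma$ contain a unique minimal subset?
\end{ques}

\end{document}
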